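\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\KS}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\skp}[1]{\langle #1\rangle}

\title{Convergence rates of the low-rank ADI iteration\\ with projection shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the convergence speed of the low-rank ADI iteration for Lyapunov equations with projection shifts. This widely used rule takes the Ritz values on the span of the last $\ell$ iterates as the next cycle of shifts. The main result is that, for Hermitian matrices, its worst-case rate per cycle equals the rate of Zolotarev's optimal cycle of $\ell$ shifts. For sectorial, possibly non-normal, matrices with condition number $\kappa$, we show that $\kappa^{1/(2\ell)}\log(1/\eps)$ steps give the accuracy $\eps$, up to factors logarithmic in $\kappa$, and that the exponent is sharp. The bounds hold for any number of right-hand sides and do not depend on the dimension.
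\end{abstract}

\section{Introduction}
Consider the Lyapunov equation
\begin{equation}\label{lyap}
AX+XA^*=BB^*,\qquad A\in\C^{n\times n},\quad B\in\C^{n\times m},
\end{equation}
where the spectrum of $A$ lies in the right half-plane. A standard solver for large $n$ is the low-rank ADI iteration \cite{Penzl,LiWhite}. Given shifts $p_j$ with $\re p_j>0$, it sets $W_0=B$ and
\begin{equation}\label{adi}
V_j=(A+p_j)^{-1}W_{j-1},\qquad W_j=W_{j-1}-2\re p_j\,V_j .
\end{equation}
The approximation $X_j=\sum_{i\le j}2\re p_i\,V_iV_i^*$ has the residual $W_jW_j^*$; see, e.g., \cite{Kuer}. The speed of the method depends on the shifts. For Hermitian $A$, the optimal a-priori choice is known from the work of Zolotarev \cite{Wach}, but it requires bounds for the spectrum.

In this article we study the \emph{projection shifts} of Benner, K\"urschner and Saak \cite{BKS}, which require no such information. Whenever the current shifts are used up, one projects $A$ onto the span of the last $\ell$ blocks $V_j$ and continues with the Ritz values. The rule works so well in practice that it became the default of the package M-M.E.S.S.\ \cite{Kuer}. Its speed, however, has only been explained heuristically, and we address the following questions:
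\begin{itemize}
\item How does the number of steps depend on $\ell$ and on the condition number $\kappa$?
\item Is the rule still fast when $A$ is not normal?
\item Can it compete with the optimal shifts?
\end{itemize}
Theorem~\ref{thm:sect} shows that, for sectorial matrices, the number of steps grows at most like $\kappa^{1/(2\ell)}$ times a power of $\log\kappa$. In particular, it is polylogarithmic in $\kappa$ for $\ell\approx\log\kappa$. For Hermitian $A$ and $m=1$, this choice of $\ell$ needs $O(\log^3\kappa+\log\kappa\log(1/\eps))$ steps (Theorem~\ref{thm:herm}), and the second term has the order known for optimal shifts. The main result, Theorem~\ref{thm:main}, identifies the worst-case rate in the Hermitian case for every $\ell$: it is exactly Zolotarev's.

Our basic tool is to read the projection space as a polynomial Krylov space for a rationally modified starting block. The shifts then behave like zeros of orthogonal polynomials for a weight that changes with every cycle. This view of rational Krylov spaces is classical \cite{Ruhe}, and it is used with changing weights in \cite{Kind} to analyze regularization methods. We do not try to show that each cycle reduces the residual substantially. Instead, each cycle is shown to damp some part of the residual that is not negligible, and these gains are added up in a potential. The sharp rate follows from an extremal length inequality.

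As to earlier work, convergence of ADI holds under a non-Blaschke condition on the shifts \cite{MOR}. In our setting, any shifts from the numerical range give the elementary bound of $O(\kappa\log(1/\eps))$ steps. We know of no better bound for projection shifts. Schulze and Saak \cite[Remark~4.4]{SS} motivate the rule and point out a difficulty, namely that the shifts are computed from outdated iterates. The lack of a theoretical justification is noted in \cite[Section~3.8]{ZHSG}. The closest rigorous results concern polynomial methods with delayed Ritz values. These are the Barzilai--Borwein method, whose linear convergence was proved in \cite{DaiLiao} and whose sharp rate was found by Yang and Yuan \cite{YY}, and Fletcher's limited memory steepest descent \cite{Fletcher,CurtisGuo,YY2}. The case $\ell=1$ of Theorem~\ref{thm:main} is an analogue of the result in \cite{YY}. As in \cite{DaiLiao}, we use an induction over spectral components.

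\section{Preliminaries}
We write $|\cdot|$ and $\skp{\cdot,\cdot}$ for the Frobenius norm and inner product of vectors and blocks, and $\|\cdot\|$ for the spectral norm. After a scaling, we assume that, for some $\kappa>1$ and $0\le\omega<\pi/2$,
\begin{equation}\label{sect}
\|A\|\le\kappa,\qquad \re\skp{Ax,x}\ge|x|^2,\qquad |\im\skp{Ax,x}|\le\tan\omega\,\re\skp{Ax,x}
\end{equation}
for all $x\in\C^n$. The case $\omega=0$ is that of a Hermitian matrix with spectrum in $[1,\kappa]$. We put
\[
K:=1/\cos\omega,\qquad \Omega:=\{z:\ \re z\ge1,\ |z|\le\kappa,\ |\arg z|\le\omega\}.
\]
The set $\Omega$ contains the numerical range of $A$, and every orthogonal compression of $A$ satisfies \eqref{sect} as well. With
\[
c_p(\lambda):=\frac{\lambda-\bar p}{\lambda+p},
\]
the iteration \eqref{adi} reads $W_j=c_{p_j}(A)W_{j-1}$.

\begin{definition}\label{def:method}
Fix integers $r\ge\ell\ge1$. The \emph{ADI iteration with projection shifts} runs in cycles. Let $N_k$ be the number of steps in the first $k$ cycles, with $N_0=0$. The first cycle consists of at least $\ell$ arbitrary shifts in $\Omega$. After cycle $k$, let $\RS_k$ be a subspace of dimension at most $r$ that contains the columns of $V_{N_k-\ell+1},\dots,V_{N_k}$, and let $H_k$ be the orthogonal compression of $A$ to $\RS_k$. The shifts of cycle $k+1$ are the complex conjugates of all eigenvalues of $H_k$, with multiplicity and in any order. We set
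\[
w_k:=|W_{N_k}|.
\]
If $w_k=0$, the method stops, and all later $w_j$ are zero.
\end{definition}

The standard choice for $\RS_k$ is the span of those columns, with $r=\ell m$. Larger spaces occur in implementations in real arithmetic. The first cycle stands for any start-up phase, and each later cycle has at most $r$ steps. Note that $w_k^2$ is the trace norm of the residual of \eqref{lyap}.

\subsection{Representation}
Let $q_1,\dots,q_\ell$ be the last $\ell$ shifts of cycle $k$, and define
\begin{equation}\label{defV}
U:=W_{N_k-\ell},\qquad Q(\lambda):=\prod_{i=1}^\ell(\lambda+q_i),\qquad V:=Q(A)^{-1}U .
\end{equation}

\begin{proposition}\label{prop:rep}
The columns of the last $\ell$ blocks span the block Krylov space $\KS_\ell:=\operatorname{range}[V,AV,\dots,A^{\ell-1}V]$. If $\dim\RS_k<\ell$, then $w_{k+1}=0$.
\end{proposition}
\begin{proof}
The blocks are $\phi_i(A)U$ with $\phi_i=(\lambda+q_i)^{-1}\prod_{s<i}c_{q_s}$, $1\le i\le\ell$. These functions are linearly independent: evaluate a vanishing combination at $\bar q_1$, divide by $c_{q_1}$, and repeat. Hence the $Q\phi_i$ form a basis of the polynomials of degree less than $\ell$.

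If $\dim\RS_k<\ell$, then $\KS_\ell$ is invariant under $A$ and thus contains the columns of $W_{N_k}$. The characteristic polynomial of $A$ on $\KS_\ell$ divides that of $H_k$, so the next cycle annihilates $W_{N_k}$.
\end{proof}
Consequently, cycle $k$ has at least $\ell$ steps whenever $w_k>0$. The method is then well defined, and $U$ occurs between $W_{N_{k-1}}$ and $W_{N_k}$.

For a matrix $T$ satisfying \eqref{sect}, let $|x|_T^2:=\re\skp{Tx,x}$. For $T=A$ and $T=H_k$, we define the moments
\[
M^T_{2i}:=|T^iV|^2,\qquad M^T_{2i+1}:=|T^iV|_T^2\quad(i\ge0),\qquad M^T_{-1}:=M_0^T .
\]
We have $H_k^iV=A^iV$ for $i<\ell$, and $H_k^\ell V$ is the projection of $A^\ell V$ onto $\RS_k$. Therefore
\begin{equation}\label{match}
M_j^{H_k}=M_j^A\quad(-1\le j\le2\ell-1),\qquad M^{H_k}_{2\ell}\le M^A_{2\ell}.
\end{equation}

\subsection{Collection of known results}
Let $T$ satisfy \eqref{sect}, and let $T_0$ be its Hermitian part. Then $T=T_0^{1/2}(I+\mathrm{i}T_1)T_0^{1/2}$ with a Hermitian $T_1$ of norm at most $\tan\omega$. This gives
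\begin{equation}\label{CS}
|\skp{Tx,y}|\le K|x|_T|y|_T .
\end{equation}
Expanding the squares, we find for $\re p>0$ that
\begin{equation}\label{energy}
|x|^2-|c_p(T)x|^2=4\re p\;|(T+p)^{-1}x|_T^2 .
\end{equation}
Thus the matrices $c_p(A)$ are commuting contractions, and $w_k$ is nonincreasing. By the theorem of Crouzeix and Palencia \cite{CP}, every rational function $f$ without poles in $\Omega$ satisfies
\begin{equation}\label{CP}
\|f(A)\|\le(1+\sqrt2)\max_\Omega|f| .
\end{equation}
Finally, let
\[
Z_\ell:=\min_{p_1,\dots,p_\ell>0}\ \max_{1\le\lambda\le\kappa}\ \prod_{i=1}^\ell|c_{p_i}(\lambda)|
\]
be the reduction factor of the optimal cycle of $\ell$ shifts. Zolotarev's theorem \cite{Wach} states that there are minimizers $p_i^*$ and points $\lambda_j$ with
\begin{equation}\label{zol}
1=\lambda_0<p_1^*<\lambda_1<\dots<p_\ell^*<\lambda_\ell=\kappa,\qquad \prod_{i=1}^\ell|c_{p_i^*}(\lambda_j)|=Z_\ell\quad(0\le j\le\ell).
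\end{equation}

\section{Convergence results for sectorial matrices}
We first bound the effect of a single shift in terms of three consecutive moments.

\begin{lemma}\label{lem:loss}
Let $T\in\{A,H_k\}$, $V\ne0$, $p\ne0$ and $|\arg p|\le\omega$. For $j\ge0$, let $x=T^iV$ if $j=2i$, and $x=(T+p)T^iV$ if $j=2i+1$. Then
\[
|x|^2-|c_p(T)x|^2\ \ge\ \frac{2}{K^3}\,\frac{|p|\,M_j^T}{M^T_{j+1}+|p|^2M^T_{j-1}}\ |x|^2 .
\]
\end{lemma}
\begin{proof}
We drop the upper index and note that $\re p\ge|p|/K$. For odd $j$, the left-hand side equals $4\re p\,M_j$ by \eqref{energy}, while $|x|^2\le2(M_{j+1}+|p|^2M_{j-1})$.

For even $j$, put $z=(T+p)^{-1}x$ and $u=T^{-1}x$. We have $|u|_T^2\le M_{j-1}$; for $j=0$ this follows from $|u|\le|x|$. By \eqref{CS},
\[
M_j=|x|^2=\skp{Tz,x}+\skp{pz,Tu}\le K|z|_T\,\bigl(|x|_T+|p|\,|u|_T\bigr).
\]
Hence $M_j^2\le2K^2|z|_T^2(M_{j+1}+|p|^2M_{j-1})$, and \eqref{energy} gives the claim.
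\end{proof}

The next lemma says that every cycle contains a useful shift. We set
\[
\gamma:=\frac{\kappa^{-1/(2\ell)}}{2rK^7}.
\]

\begin{lemma}\label{lem:useful}
Let $k\ge1$ and $w_k>0$. There are a shift $p$ of cycle $k+1$ and an index $0\le i<\ell$ such that $x=A^iV$ or $x=(A+p)A^iV$ satisfies
\[
|x|^2-|c_p(A)x|^2\ge\gamma|x|^2 .
\]
\end{lemma}
\begin{proof}
Write $M_j=M_j^A$. By \eqref{CS}, any block $y$ satisfies $|Ay|^2\le K|y|_A|Ay|_A\le K\sqrt\kappa\,|y|_A|Ay|$. Thus $M_{2\ell}\le K^2\kappa M_{2\ell-1}$, and
\[
\prod_{j=0}^{2\ell-1}\frac{M_j^2}{M_{j-1}M_{j+1}}=\frac{M_{2\ell-1}}{M_{2\ell}}\ge\frac1{K^2\kappa}.
\]
Fix an index $j$ whose factor, denoted by $\beta^2$, is at least $K^{-1}\kappa^{-1/(2\ell)}$. With $s:=(M_{j+1}/M_{j-1})^{1/2}$ and $\varphi(t):=t/(1+t^2)$, we have
\[
\frac{|p|M_j}{M_{j+1}+|p|^2M_{j-1}}=\beta\,\varphi(|p|/s).
\]

We apply Lemma~\ref{lem:loss} twice. First take $T=H_k$ and $p=s$. By \eqref{match}, the positive semidefinite matrix $I-c_s(H_k)^*c_s(H_k)$ has an eigenvalue of at least $\beta/K^3$. Let $\theta_1,\theta_2,\dots$ be the eigenvalues of $H_k$. Taking the trace and using Schur's inequality $|c_s(H_k)|^2\ge\sum_i|c_s(\theta_i)|^2$, we obtain
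\[
\frac{\beta}{K^3}\le\sum_i\bigl(1-|c_s(\theta_i)|^2\bigr)=\sum_i\frac{4s\re\theta_i}{|\theta_i+s|^2}\le4\sum_i\varphi(|\theta_i|/s).
\]
Hence some shift $p=\bar\theta_i$ satisfies $\varphi(|p|/s)\ge\beta/(4rK^3)$. Lemma~\ref{lem:loss} with $T=A$ and this $p$ now gives a relative loss of at least $\beta^2/(2rK^6)\ge\gamma$.
\end{proof}

The block $x$ changes from cycle to cycle and may be a tiny part of the residual. We therefore need a potential that registers all such blocks. For a block $W$ and $\tau>0$, let
\[
Y(W):=\int_0^\infty e^{-tA}(A+1)WW^*(A+1)^*e^{-tA^*}\,dt,\qquad
\Psi_\tau(W):=\log\det\bigl(I+Y(W)/\tau\bigr).
\]
We abbreviate $\Lambda:=\log(4K\kappa)>1$ and $\Gamma:=e^{\ell\Lambda}=(4K\kappa)^\ell$. In this section, $C$ denotes absolute constants.

\begin{lemma}\label{lem:pot}
The potential has the following properties.
\begin{enumerate}
\item If $k\ge1$ and $0<\tau\le\Gamma^{-4}w_k^2$, then $\Psi_\tau(W_{N_{k+1}})\le\Psi_\tau(W_{N_{k-1}})-\gamma/2$.
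\item If $\tau=\Gamma^{-6}|W|^2>0$, then $\Psi_\tau(W)\le CKm\ell^2\Lambda^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $p\in\Omega$, $D=I-c_p(A)^*c_p(A)\succeq0$ and $Y=Y(W)$. Since $Y(c_p(A)W)=c_p(A)Yc_p(A)^*$, the concavity of $\log\det$ gives
\begin{equation}\label{concave}
\begin{split}
\Psi_\tau(c_p(A)W)&=\log\det\bigl(I+(Y-Y^{1/2}DY^{1/2})/\tau\bigr)\\
&\le\Psi_\tau(W)-\tr\bigl(D\,Y(Y+\tau)^{-1}\bigr).
\end{split}
\end{equation}
In particular, no shift increases $\Psi_\tau$. As the factors commute, it suffices to show that the trace in \eqref{concave} is at least $\gamma/2$ for $W=U$ and the shift $p$ of Lemma~\ref{lem:useful}.

The block of that lemma is $x=f(A)(A+1)U$, where
\[
f(\lambda)=\frac{q(\lambda)}{Q(\lambda)(\lambda+1)},\qquad q(\lambda)=\lambda^i\ \text{ or }\ q(\lambda)=(\lambda+p)\lambda^i .
\]
For real $y$ and $t=\max(1,|y|)$, we have $|q(\mathrm{i}y)|\le2\kappa t^\ell$ and $|Q(\mathrm{i}y)|\ge(t/K)^\ell$. Thus $f$ is the Laplace transform of a function in $L^2(0,\infty)$ with squared norm
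\[
F=\frac1{2\pi}\int_\R|f(\mathrm{i}y)|^2\,dy\le2\kappa^2K^{2\ell}.
\]
The Cauchy--Schwarz inequality yields $xx^*\preceq F\,Y(U)$. Since $t\mapsto t/(t+\tau)$ is operator monotone, it follows that
\[
Y(Y+\tau)^{-1}\succeq\frac{xx^*}{|x|^2+\tau F}.
\]
Moreover, $|x|\ge|V|\ge(2\kappa)^{-\ell}|U|\ge(2\kappa)^{-\ell}w_k$, so the condition on $\tau$ implies $\tau F\le|x|^2$. The trace is therefore at least $\skp{Dx,x}/(2|x|^2)\ge\gamma/2$.

2. We use the familiar ADI argument for the eigenvalue decay of $Y$; cf.\ \cite{BT}. From $\|e^{-tA}\|\le e^{-t}$ we get $\tr Y(W)\le2\kappa^2|W|^2\le\Gamma^8\tau$. Let $c$ be the product of the functions $c_s$ for $s=1,2,4,\dots,2^{\lfloor\log_2\kappa\rfloor}$, which has at most $2\Lambda$ factors. For each $\lambda\in\Omega$, one of these $s$ satisfies $s\le|\lambda|\le2s$, and then $1-|c_s(\lambda)|^2\ge8/(9K)$. Hence $|c|^2\le e^{-1/(2K)}$ on $\Omega$. With $d=\lceil16K\ell\Lambda\rceil$ and $Y':=Y(c(A)^dW)$, the bound \eqref{CP} gives $\tr Y'\le6\tau$.

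For any block $W'$ with $m$ columns,
\[
Y(W')-Y(c_s(A)W')=2s\,GG^*,\qquad G=(A+s)^{-1}(A+1)W'.
\]
Thus $Y(W)-Y'$ is positive semidefinite, of rank at most $2\Lambda md$ and of norm at most $\Gamma^8\tau$. We conclude that
\[
\Psi_\tau(W)\le2\Lambda md\,\log(1+\Gamma^8)+\tr Y'/\tau\le CKm\ell^2\Lambda^3. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:sect}
Let $A$ satisfy \eqref{sect}, and let $0<\eps<1$. Then $w_k\le\eps w_0$ for all
\[
k\ \ge\ CK^8\,mr\ell\,\Lambda^2\ \kappa^{1/(2\ell)}\,\bigl(\ell\Lambda+\log(1/\eps)\bigr),
\]
where $\Lambda=\log(4K\kappa)$ and $C$ is an absolute constant.
\end{theorem}
\begin{proof}
Let $w_j>0$ and $\tau=\Gamma^{-6}w_j^2$. If $w_{j+2t-1}\ge w_j/\Gamma$, then the first part of Lemma~\ref{lem:pot} applies for $k=j+1,j+3,\dots,j+2t-1$. As $\Psi_\tau\ge0$, the second part gives $t\gamma/2\le CKm\ell^2\Lambda^3$. Hence $CK^8mr\ell^2\Lambda^3\kappa^{1/(2\ell)}$ cycles reduce $w_j$ by the factor $\Gamma$. We repeat this $\lceil\log(1/\eps)/(\ell\Lambda)\rceil$ times.
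\end{proof}

For fixed $m$ and $\omega$, the choice $\ell=\lceil\log\kappa\rceil$, $r=\ell m$ thus leads to $O(\Lambda^7+\Lambda^5\log(1/\eps))$ steps after the first cycle.

\section{Estimates for Hermitian matrices}
From now on, $\omega=0$. We use the logarithmic variables $x=\log\lambda$ and $y=\log p$, which range over $[0,L]$ with $L:=\log\kappa$. Then
\[
|c_p(\lambda)|=e^{-g(x-y)},\qquad g(x):=-\log|\tanh(x/2)| .
\]
The function $g$ is even, it is convex and decreasing on $(0,\infty)$, and $g(x)\ge2e^{-|x|}$. Let $\mu_k$ be the spectral measure of $W_{N_k}$, that is, $|f(A)W_{N_k}|^2=\int|f(e^x)|^2d\mu_k(x)$. Its total mass is $w_k^2$, and
\begin{equation}\label{update}
d\mu_k(x)=\exp\Bigl(-2\sum_{y}g(x-y)\Bigr)\,d\mu_{k-1}(x),
\end{equation}
where $y$ runs through the logarithms of the shifts of cycle $k$.

\subsection{Location of the Ritz values}
An orthogonal polynomial has at most one zero in each gap of the support of its measure \cite[Section~3.41]{Szego}. We need a version of this fact that covers blocks and tolerates a small mass in the gaps.

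Given $0<h\le1$, partition $[0,L]$ into $b:=\lceil L/h\rceil$ intervals of length at most $h$, called \emph{bins}. For a nonempty union $S$ of bins, let $S^c:=[0,L]\setminus S$, and let $S^h$ be the closed $h$-neighborhood of $S$ in $\R$. The bounded components of $\R\setminus S^h$ are called \emph{gaps}. A finite set is \emph{$S$-separated} if it lies in the convex hull of $S^h$ and has at most one point in each gap.

\begin{lemma}\label{lem:sep}
Let $k\ge1$. Either the logarithms of the shifts of cycle $k+1$ contain an $S$-separated set of $\ell$ points, or
\[
w_{k+1}^2\le\Gamma_h\,\mu_{k-1}(S^c),\qquad \Gamma_h:=(16\kappa^2/h)^{2\ell}.
\]
\end{lemma}
\begin{proof}
We may assume $w_k>0$. In this proof, sets and measures are transferred to the variable $\lambda$. Let $\theta_1,\dots,\theta_s$ be the distinct Ritz values in $S^h$. Let $(\alpha_i,\beta_i)$, $1\le i\le t$, be the gaps that contain a Ritz value, and let $[\alpha,\beta]$ be the convex hull of $S^h$. If the first alternative fails, then $s+t\le\ell-1$. Define
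\[
P(\lambda):=\prod_{i=1}^s(\lambda-\theta_i),\qquad
f(\lambda):=(\lambda-\alpha)(\beta-\lambda)\,P(\lambda)^2\prod_{i=1}^t(\lambda-\alpha_i)(\lambda-\beta_i).
\]
This polynomial has degree at most $2\ell$ and a negative leading coefficient, and it is nonpositive at every Ritz value. Let $\nu$ and $\hat\nu$ be the spectral measures of $V$ with respect to $A$ and $H_k$. By \eqref{match},
\[
\int f\,d\nu\le\int f\,d\hat\nu\le0 .
\]
On $S$ we have $f\ge(h/2)^{2\ell}P^2$, because $\lambda\ge1$ and $1-e^{-h}\ge h/2$. On $[1,\kappa]$ we have $|f|\le(e\kappa)^{2\ell}$. Hence
\[
\int_SP^2\,d\nu\le(2e\kappa/h)^{2\ell}\,\nu(S^c).
\]
The spectral measure of $U$ is $\mu=Q^2\nu$, where $1\le Q\le(2\kappa)^\ell$, and it satisfies $\mu_k\le\mu\le\mu_{k-1}$. The $\theta_i$ are shifts of cycle $k+1$, and $\prod_i|c_{\theta_i}|\le\min(1,|P|)$ on $[1,\kappa]$. Therefore
\[
w_{k+1}^2\le\int_SP^2\,d\mu+\mu(S^c)\le2\,(4e\kappa^2/h)^{2\ell}\mu(S^c)\le\Gamma_h\,\mu_{k-1}(S^c). \qedhere
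\]
\end{proof}

This already gives an explicit bound that is much smaller than the one in Theorem~\ref{thm:sect}.

\begin{theorem}\label{thm:herm}
Let $A$ be Hermitian with spectrum in $[1,\kappa]$, let $L=\log\kappa$, and let $0<\eps<1$. Then $w_k\le\eps w_0$ for all
\[
k\ \ge\ 2+4\,\kappa^{1/(2\ell)}\,(L+1)\Bigl(7+5L+\frac2\ell\log\frac1\eps\Bigr).
\]
\end{theorem}
\begin{proof}
Let $w_0>0$. Take $h=1$ and $\tau=\eps^2w_0^2/(b\Gamma_1)$, and define
\[
\Phi_k:=\sum_{I}\log_+\bigl(e^\ell\mu_k(I)/\tau\bigr),
\]
where the sum is over all bins. Each term is nonincreasing in $k$, and
\begin{equation}\label{phi0}
\Phi_0\le b\bigl(\ell+\log(b\Gamma_1)+2\log(1/\eps)\bigr)\le(L+1)\bigl(\ell(7+5L)+2\log(1/\eps)\bigr).
\end{equation}

Suppose that $k\ge1$ and $w_{k+1}>\eps w_0$. Let $S$ be the union of the bins with $\mu_{k-1}(I)\ge\tau$. It is nonempty, and $\Gamma_1\mu_{k-1}(S^c)\le\eps^2w_0^2<w_{k+1}^2$. By Lemma~\ref{lem:sep}, cycle $k+1$ contains an $S$-separated set $y_1,\dots,y_\ell$. Let $d_i$ be the distance from $y_i$ to $S^h$. Each gap lies in $[0,L]$ and contains at most one $y_i$, so $\sum_id_i\le L/2$.

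For each $i$, choose a bin in $S$ all of whose points are within $d_i+2$ of $y_i$. On this bin, $2g(x-y_i)\ge4e^{-2-d_i}\ge e^{-d_i}/2$. The terms of $\Phi_{k-1}$ that belong to bins in $S$ are at least $\ell$, so the cut-off in $\log_+$ does not affect these gains. By \eqref{update} and Jensen's inequality,
\[
\Phi_{k+1}\le\Phi_{k-1}-\frac12\sum_{i=1}^\ell e^{-d_i}\le\Phi_{k-1}-\frac\ell2\,\kappa^{-1/(2\ell)} .
\]
Thus $w_{2j}>\eps w_0$ implies $j\le2\kappa^{1/(2\ell)}\Phi_0/\ell$, and \eqref{phi0} completes the proof.
\end{proof}

For $m=1$ and $r=\ell=\lceil L\rceil$, this amounts to $O(1+L^3+(1+L)\log(1/\eps))$ steps after the first cycle.

\subsection{The main convergence result}
Let $\zeta:=-\log Z_\ell$. The next lemma, which is proved in the appendix, compares an average of separated sets with Zolotarev's shifts.

\begin{lemma}\label{lem:comb}
There is a strictly decreasing function $\chi:(0,\infty)\to(0,\infty)$ with the following property. Let $S_0\subset[0,L]$ be finite, and let $\sigma$ be a positive measure of total mass $|\sigma|>0$ on $[\min S_0,\max S_0]\setminus S_0$. Assume that, for some $a\ge1$ and $u>0$, the mass between any two consecutive points of $S_0$ is at most $a$, and that
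\[
\int g(x-y)\,d\sigma(y)\le u\qquad\text{for all }x\in S_0 .
\]
Then $|\sigma|\,\chi(u)\le a^2\,\ell\,\chi(\zeta)$.
\end{lemma}

\begin{theorem}\label{thm:main}
Let $\ell\ge1$ and $\kappa>1$.
\begin{enumerate}
\item For every $\rho>Z_\ell$ there is a constant $C=C(\ell,\kappa,\rho)$ such that
\[
w_k\le C\rho^k\,w_0\qquad\text{for all }k\ge0 .
\]
This holds for all $n$, $m$ and $r$, all Hermitian $A$ with spectrum in $[1,\kappa]$, all $B$, and every first cycle.
\item There are such a matrix $A$ of size $\ell+1$, a vector $B\ne0$ and a first cycle for which the method with $r=\ell$ satisfies $w_k=Z_\ell^k\,w_0$ for all $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. We may assume $\rho<1$. The proof has four steps.

\emph{Choice of constants.} Take $u_0,u_1$ with $\log(1/\rho)<u_0<u_1<\zeta$. Since $\chi(u_1)>\chi(\zeta)$, there is a $\delta\in(0,1/4)$ with
\begin{equation}\label{delta}
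u_0\le(1-\delta)u_1,\qquad(\ell-2\delta)\,\chi(u_1)>(1+2\delta)^2\,\ell\,\chi(\zeta).
\end{equation}
Next choose $h\in(0,1]$ with $g(2h)\ge\zeta/\delta$. This fixes the number $b$ of bins. Then choose $\eta>0$ with $b\eta\Gamma_h\le e^{-8\zeta/\delta}$, and numbers $e^{-u_0}<\rho_0<\rho_1<\dots<\rho_b=\rho$.

A bin $I$ is called \emph{heavy} at time $k$ if $\mu_k(I)\ge\eta w_k^2>0$. Since $b\eta\le1$, some bin is heavy whenever $w_k>0$. We prove by induction on $i=0,\dots,b$ that there are constants $C_i$, depending only on the choices above, such that
\begin{equation}\label{claim}
w_{k_1}\le C_i\,\rho_i^{\,k_1-k_0}\,w_{k_0}
\end{equation}
whenever $k_0\le k_1$ and at most $i$ different bins are heavy at the times $k_0\le k<k_1$. For $i=0$ this is trivial, and $i=b$ gives the theorem.

\emph{Reduction to a slow stretch.} Let $i\ge1$ and $w_{k_0}>0$. Choose an integer $t_0\ge1$ with $C_{i-1}\rho_{i-1}^{t_0}<\rho_i^{t_0}$. We may replace $k_1$ by a maximizer of $w_k/\rho_i^k$ in $[k_0,k_1]$, so that
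\begin{equation}\label{slow}
w_{k_1}\ge\rho_i^{\,k_1-k}\,w_k\qquad(k_0\le k\le k_1).
\end{equation}
As $w_k$ is nonincreasing, it now suffices to bound $k_1-k_0$ by a constant. Put $k_2:=k_1-t_0$ and $t:=k_2-k_0$. We derive a contradiction for large $t$, where ``large'' depends only on the constants fixed so far.

By \eqref{slow} and the induction hypothesis, $i$ different bins are heavy at times in $[k_2,k_1)$. Their union $S$ therefore contains every bin that is heavy at some time in $[k_0,k_1)$. Since $\mu_k$ is nonincreasing, each bin $I\subset S$ satisfies
\[
\mu_{k_2}(I)\ge\eta w_{k_1}^2\ge\eta\,\rho_i^{2(t+t_0)}\mu_{k_0}(I),\qquad\mu_{k_2}(I)>0 .
\]
By \eqref{update}, there is a point $x_I\in I$ such that, for large $t$,
\begin{equation}\label{xI}
\sum_yg(x_I-y)\le(t+t_0)\log\frac1{\rho_i}+\frac12\log\frac1\eta\le tu_0 .
\end{equation}
Here $y$ runs through the logarithms of all shifts of the cycles $k_0+1,\dots,k_2$.

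\emph{Most cycles are separated.} For $k_0<k<k_2$ we have $\mu_{k-1}(S^c)\le b\eta w_{k-1}^2$. By Lemma~\ref{lem:sep}, cycle $k+1$ either contains an $S$-separated set of $\ell$ points, or $w_{k+1}/w_{k-1}\le e^{-4\zeta/\delta}$. All $t-1$ quotients $w_{k+1}/w_{k-1}$ are at most one, and their product is at least $(w_{k_1}/w_{k_0})^2\ge e^{-2\zeta(t+t_0)}$. Hence the second case occurs at most $\delta(t+t_0)/2$ times. For large $t$, at least $(1-\delta)t$ of these cycles contain a separated set.

Pick one such set in each of them, and let $\sigma$ be the average of their counting measures. It has mass $\ell$, it is carried by the convex hull of $S^h$, and each gap has mass at most one. By \eqref{xI} and \eqref{delta},
\[
\int g(x_I-y)\,d\sigma(y)\le u_1\qquad\text{for all bins }I\subset S .
\]

\emph{The contradiction.} Let $S_0$ be the set of the points $x_I$. By the last inequality, $\sigma$ has no atom in $S_0$, and
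\[
\sigma\bigl([x_I-2h,x_I+2h]\bigr)\le u_1/g(2h)\le\delta .
\]
These intervals cover $S^h$. If $x<x'$ are consecutive points of $S_0$, the interval $(x+2h,x'-2h)$ is therefore empty or contained in one gap, and so $\sigma((x,x'))\le1+2\delta$. Likewise, the mass outside $[\min S_0,\max S_0]$ is at most $2\delta$. We apply Lemma~\ref{lem:comb} to the restriction of $\sigma$ to this interval and obtain
\[
(\ell-2\delta)\,\chi(u_1)\le(1+2\delta)^2\,\ell\,\chi(\zeta).
\]
This contradicts \eqref{delta} and proves \eqref{claim}.

\smallskip
2. With the points from \eqref{zol}, define
\[
P(\lambda)=\prod_{i=1}^\ell(\lambda-p_i^*),\qquad Q(\lambda)=\prod_{i=1}^\ell(\lambda+p_i^*),\qquad R(\lambda)=\prod_{j=0}^\ell(\lambda-\lambda_j).
\]
Both $P(\lambda_j)$ and $R'(\lambda_j)$ have the sign $(-1)^{\ell-j}$. Let $A=\operatorname{diag}(\lambda_0,\dots,\lambda_\ell)$, let $B$ have the entries $Q(\lambda_j)\,(P(\lambda_j)R'(\lambda_j))^{-1/2}$, and use the $p_i^*$ as the first cycle. Then $V=Q(A)^{-1}B$, and every real polynomial $q$ of degree less than $\ell$ satisfies
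\[
\skp{P(A)V,q(A)V}=\sum_{j=0}^\ell\frac{q(\lambda_j)}{R'(\lambda_j)}=0 .
\]
The space $\RS_1=\KS_\ell$ has dimension $\ell$, so $P$ is the characteristic polynomial of $H_1$. The second cycle therefore repeats the first. By \eqref{zol}, one cycle multiplies each entry of the residual factor by $\pm Z_\ell$, and the same calculation applies to all later cycles.
\end{proof}

\begin{remark}
The exponent $1/(2\ell)$ in Theorems~\ref{thm:sect} and~\ref{thm:herm} cannot be lowered. Some point of $[0,L]$ has distance at least $L/(2\ell)$ from all $\log p_i^*$. For $\kappa\ge4^\ell$, this gives $\zeta\le\ell g(L/(2\ell))\le3\ell\kappa^{-1/(2\ell)}$. The example in Theorem~\ref{thm:main} then needs at least $\frac13\kappa^{1/(2\ell)}\log(1/\eps)$ steps.
\end{remark}

\begin{remark}
For $m=1$ and $r=\ell$, every cycle after the first has at most $\ell$ steps. Projection shifts then have the same worst-case rate per step as the cyclic use of the $\ell$ optimal shifts, although they do not know $[1,\kappa]$. For $\ell=1$ this rate is $(\sqrt\kappa-1)/(\sqrt\kappa+1)$, and in general $Z_\ell\le2\exp\bigl(-\pi^2\ell/(2\log4\kappa)\bigr)$; see \cite{BT}. For $m>1$, a cycle may have up to $\ell m$ steps.
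\end{remark}

\begin{remark}
The results carry over to $AXE+EXA^*=BB^*$ with a Hermitian positive definite $E$, when Ritz values of the pencil are used. One applies them to $E^{-1/2}AE^{-1/2}$ and measures $W_j$ in the norm $|E^{-1/2}W_j|$.
\end{remark}

\section{Conclusion}
For Hermitian matrices, projection shifts converge in the worst case at exactly the rate of the optimal cycle of $\ell$ shifts. For sectorial matrices, the worst-case number of steps grows like $\kappa^{1/(2\ell)}$ up to logarithmic factors. A history of length about $\log\kappa$ thus removes the algebraic dependence on $\kappa$.

Our analysis assumes exact arithmetic and that all Ritz values are used. It does not cover implementations that keep only a subset of them. The constant in Theorem~\ref{thm:main} is not explicit, and we do not claim that the logarithmic factors in Theorem~\ref{thm:sect} are optimal. The lower bound uses specially chosen data and initial shifts, so typical problems may converge faster.

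\appendix
\section{An extremal length inequality}
Here we prove Lemma~\ref{lem:comb}. We use standard properties of the modulus of a curve family, that is, the reciprocal of its extremal length \cite{Ahlfors,Ahlfors2}. The modulus is conformally invariant, and it changes by at most the factor $K'$ under a $K'$-quasiconformal map. It is monotone, and it is superadditive for families in disjoint open sets. For the curves joining two opposite sides of a quadrilateral, it equals the Dirichlet integral of the harmonic function that is $0$ and $1$ on these sides and has zero normal derivative on the other two.

Let $\Pi:=\{0<\im z<\pi/2\}$, and let $\mathcal M$ be the modulus of the curves in $\Pi$ that join $[0,L]$ to the line $\im z=\pi/2$. For $a,u>0$, consider the half-strip $\{\re v>0,\ 0<\im v<\pi a\}$. Let $\chi(a,u)$ be the modulus of the curves in it that join the vertical side to the part $\re v\ge u$ of the horizontal sides. We define $\chi(u):=\chi(1,u)$. This is the modulus of a quadrilateral, one side of which shrinks as $u$ grows. Hence $\chi$ is finite, positive and strictly decreasing. A vertical stretching shows that
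\begin{equation}\label{stretch}
\chi(a,u)\ge\min(a,1/a)\,\chi(u).
\end{equation}

\emph{Reduction to atoms.} Between any two consecutive points of $S_0$, move the mass of $\sigma$ to its barycenter. By the convexity of $g$, this does not increase the integrals at the points of $S_0$. We may thus assume that $\sigma$ consists of masses $0<a_j\le a$ at points $y_1<\dots<y_N$, and that each of the intervals $[0,y_1)$, $(y_j,y_{j+1})$ and $(y_N,L]$ contains a point where
\[
G(x):=\sum_{j=1}^Na_j\,g(x-y_j)
\]
is at most $u$.

\emph{A conformal map.} For $z\in\Pi$, the number $\tanh(z/2)$ lies in the upper half of the unit disc. Hence
\[
F(z):=\sum_{j=1}^Na_j\operatorname{Log}\coth\frac{z-y_j}2
\]
maps $\Pi$ into the half-strip $\{\re v>0,\ -\pi|\sigma|<\im v<0\}$. The derivative $F'(z)=-\sum_ja_j/\sinh(z-y_j)$ has positive imaginary part. Since $\Pi$ is convex, $F$ is injective.

The line $\im z=\pi/2$ is mapped to the vertical side of the half-strip. For real $x$,
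\[
F(x)=G(x)-\mathrm{i}\pi\sum_{y_j>x}a_j .
\]
The function $G$ is monotone on $(-\infty,y_1)$ and on $(y_N,\infty)$, convex on each $(y_j,y_{j+1})$, and infinite at the $y_j$. Thus $F(\Pi)$ is the half-strip with $N-1$ horizontal slits removed. The $j$th slit extends to infinity from the real part $\min_{(y_j,y_{j+1})}G\le u$. The lines containing the slits divide the half-strip into $N$ half-strips of widths $\pi a_j$, which we call cells.

\emph{The inequality.} The points with $\re v\ge u$ on the horizontal sides of a cell are boundary points of $F(\Pi)$, and they correspond to points of $[0,L]$. By superadditivity and \eqref{stretch},
\begin{equation}\label{lower}
\mathcal M\ge\sum_{j=1}^N\chi(a_j,u)\ge\sum_{j=1}^N\min(a_j,1/a_j)\,\chi(u)\ge\frac{|\sigma|}{a^2}\,\chi(u).
\end{equation}

\emph{The value of $\mathcal M$.} Apply the same map with $N=\ell$, $a_j=1$ and $y_j=\log p_j^*$. By \eqref{zol}, we have $G\ge\zeta$ on $[0,L]$, with equality at $0$, at $L$, and at one point of each $(y_j,y_{j+1})$. Hence all slits start at the real part $\zeta$, and $[0,L]$ corresponds exactly to the part $\re v\ge\zeta$ of the boundary. The $\ell$ cells are congruent. The harmonic function that defines $\chi(\zeta)$ in one cell extends by reflection to the one that defines $\mathcal M$ in $F(\Pi)$. Therefore $\mathcal M=\ell\,\chi(\zeta)$, and \eqref{lower} proves the lemma. \qed

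\end{document}
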